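# Shapovalov determinants of all integrable highest weight modules over quantum Kac–Moody algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsuchioka computed the determinant of the Shapovalov form on the Lusztig lattice of the basic representation in untwisted affine types A, D, E. We compute it for every symmetrizable Kac–Moody algebra and every dominant integral highest weight. This gives a Jantzen sum formula for Kac–Moody Weyl modules, at roots of unity and in positive characteristic. It also gives the graded Cartan determinants of all cyclotomic KLR algebras. We deduce Tsuchioka's conjecture for the twisted affine types.

## 1. Introduction

### 1.1 Notation

Fix a symmetrizable generalized Cartan matrix on a finite set $I$, with coprime symmetrizers $d_i$. The simple roots $\alpha_i$ and the simple coroots $h_i$ are each linearly independent. We use the standard notation $P,P^+,Q^+,W,\Delta^+,\Lambda_i,\rho$, and put $w\cdot\nu=w(\nu+\rho)-\rho$. The invariant form satisfies $(\alpha_i,\nu)=d_i\nu(h_i)$. For a real root $\alpha$, put $d_\alpha=(\alpha,\alpha)/2$.

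Let $\mathcal A=\mathbb Z[v^{\pm1}]$, $K=\mathbb Q(v)$ and $[m]=(v^m-v^{-m})/(v-v^{-1})$. Let $U$ be the quantum group over $K$, as in [Lu], with $K_i=v^{d_ih_i}$. Let $U^\pm_{\mathcal A}$ be the divided power forms of $U^\pm$.

For $\lambda\in P^+$, the simple module $V(\lambda)$ with highest weight vector $u_\lambda$ has the lattice $V(\lambda)_{\mathcal A}=U^-_{\mathcal A}u_\lambda$. The *Shapovalov form* is the symmetric bilinear form for which $u_\lambda$ has norm $1$ and $e_i$ is adjoint to $f_i$. Let $D_\lambda(\mu)$ be its Gram determinant on the canonical basis of $V(\lambda)_{\mathcal A,\mu}$. Any other $\mathcal A$-basis gives the same determinant up to $v^{2\mathbb Z}$.

### 1.2 Previous results

* In finite type, $D_\lambda(\mu)$ is given by the formula of Jantzen and Andersen [Ja, II.8] and its quantum version [APW, AK].
* For the basic module in affine types A, D, E, twisted or not, Brundan and Kleshchev [BK1] computed the value at $v=1$.
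* Tsuchioka [Ts, Theorem 5.6] computed $D_{\Lambda_0}(\mu)$ in the untwisted types A, D, E, using the vertex operator lattice of Chari and Jing. He conjectured a formula for the twisted types [Ts, Conjecture 5.13], and remarked that his method handles $A_2^{(2)}$. Later work on invariant factors [ET] also concerns the basic module.
* In general type, Tanisaki [Ta] proved that the Weyl–Kac formula survives specialization at any non-root of unity. Hence $D_\lambda(\mu)$ vanishes only at roots of unity.
* In affine type and positive characteristic, Lai [La] constructed reducible Weyl modules of higher level. He points out that the finite type proofs of the sum formula and of linkage rely on the longest element of $W$.

To my knowledge, no formula was known for general $\lambda$ in any affine or indefinite type. The determinant formulas for Verma modules [KK, Jo] do not supply one. They hold only up to a scalar in the ground field, and they concern a different module.

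### 1.3 New results

Write the free abelian group $\Gamma=K^\times/\mathcal A^\times$ additively, and let $\lg:K^\times\to\Gamma$ be the quotient map. For $m\ne0$ put $\langle m\rangle=\lg(v^m-v^{-m})$.

Put $\chi(\nu)=\operatorname{sgn}(w)\operatorname{ch}V(w\cdot\nu)$ if $w\cdot\nu\in P^+$ for some $w\in W$, and $\chi(\nu)=0$ otherwise. Define
$$m(\nu;\alpha,n)=(\nu+\rho,\alpha)-\tfrac n2(\alpha,\alpha),$$
$$J_\lambda=\sum_{\substack{\alpha\in\Delta^+,\ n\ge1\\ m(\lambda;\alpha,n)>0}}\operatorname{mult}(\alpha)\,\big\langle m(\lambda;\alpha,n)\big\rangle\,\chi(\lambda-n\alpha),
\qquad
\mathcal D_\lambda=\sum_\mu \lg D_\lambda(\mu)\,e^\mu .$$
The first sum includes the imaginary roots. It is locally finite by Lemma 1.

**Theorem A.** *For every symmetrizable generalized Cartan matrix and every $\lambda\in P^+$,*
$$\boxed{\ \mathcal D_\lambda=J_\lambda-\chi(\lambda)\,J_0\ }$$
*If the coefficient of $e^\mu$ on the right is $\sum_m c_m\langle m\rangle$, then $D_\lambda(\mu)=\prod_m[m]^{c_m}$.*

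In finite type $J_0=0$, and this is Jantzen's formula.

**Corollary B (sum formula).** *Let $\mathcal A\to O$ be a homomorphism to a discrete valuation ring with residue field $k$, such that no $[m]$ with $m\geq1$ maps to zero. Let $V^j$ be the resulting Jantzen filtration of $V(\lambda)_k=k\otimes_{\mathcal A}V(\lambda)_{\mathcal A}$. Then $\sum_{j\ge1}\operatorname{ch}V^j$ is obtained from $J_\lambda-\chi(\lambda)J_0$ by replacing each $\langle m\rangle$ by the valuation of $[m]$. The module $V(\lambda)_k$ is irreducible if and only if this series is zero.*

Taking $O=\mathbb C[v]_{(v-\xi)}$ gives a criterion, for every $\lambda$ and $\xi\in\mathbb C^\times$, in Kashiwara's specialization problem (see [Ts, §1.1]). Taking $O=\mathbb Z_{(p)}$ and $v=1$ covers characteristic $p$.

**Corollary C.** *Over any field, the graded Cartan determinant of the cyclotomic KLR algebra $R^\lambda(\beta)$ is, up to a unit of $\mathcal A$, the product that Theorem A gives for $D_\lambda(\lambda-\beta)$.*

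By [BK2], this includes all blocks of Ariki–Koike algebras with integral parameters, at every level. In quantum characteristic $\ell\geq 2$ the type is $A^{(1)}_{\ell-1}$, and
$$J_0=\sum_{s,j\ge1}\big(\ell\langle s\rangle-\langle \ell s\rangle\big)e^{-sj\delta}.\tag{1}$$

**Theorem D (Tsuchioka's conjecture).** *Let $V(\Lambda)$ be the basic level one module of twisted affine type $X_N^{(r)}$. Put $\pi_s=\varphi(v^s)$ if $r\nmid s$ and $\pi_s=\psi(v^s)$ if $r\mid s$, where:*

| type | $\varphi$ | $\psi$ |
|---|---|---|
| $A^{(2)}_{2n-1}$ | $[n]$ | $v^n+v^{-n}$ |
| $D^{(2)}_{n+1}$ | $[2]$ | $v^n+v^{-n}$ |
| $A^{(2)}_{2n}$ | $[2n+1]$ | $(v^{2n+1}+v^{-2n-1})/(v+v^{-1})$ |
| $E_6^{(2)}$ | $[3]$ | $v^4-1+v^{-4}$ |
| $D_4^{(3)}$ | $[2]$ | $v^2-1+v^{-2}$ |

*Then $D_\Lambda(w\Lambda-d\delta)=\prod_{s=1}^d\pi_s^{N_{d,s}}$ for all $w\in W$ and $d\ge0$, where*
$$\sum_dN_{d,s}q^d=\frac{q^s}{1-q^s}\prod_{t\ge1}(1-q^t)^{-\operatorname{mult}(t\delta)}.$$

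These results concern determinants. The conjectures on graded invariant factors in [Ts, §7] and [ET] are not addressed.

### 1.4 Method

We attach to a module the determinant of one weight component of its bar complex. Multiplying by the same quantity for the dual module gives an invariant that depends only on the character. We compute this invariant on Verma modules (§4). An integral vanishing theorem (§3) relates its value on $V(\lambda)$ to $\mathcal D_\lambda$. Weyl group symmetry then determines the remaining constants (§5).

Several ingredients have precedents. In finite type, Andersen and Kulkarni [AK] derive sum formulas from Euler characteristics of torsion Ext groups, and Ryom-Hansen [RH] proves Kempf vanishing using Demazure crystals. Combining the Casimir operator with a degeneration follows Shapovalov and Kac–Kazhdan [KK].

## 2. The series $J_\lambda$

Put
$$R=\prod_{\alpha\in\Delta^+}(1-e^{-\alpha})^{\operatorname{mult}\alpha}=\sum_{\gamma\in Q^+}R_\gamma e^{-\gamma}.$$
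By [Lu, §33.1], $U^-_{\mathcal A}\otimes\mathbb Q$ specializes to $U(\mathfrak n^-)$ at $v=1$. Moreover $\operatorname{ch}U^-=R^{-1}$, and $R\chi(\lambda)=\sum_w\operatorname{sgn}(w)e^{w\cdot\lambda}$ for $\lambda\in P^+$.

Write $[e^\mu]X$ for the coefficient of $e^\mu$ in a series $X$. Write $\mathbf 1_{\mathcal P}$ for the indicator of a condition $\mathcal P$.

**Lemma 1.** *The series $J_\lambda$ is well defined, $W$-invariant, and supported on weights $<\lambda$. It satisfies*
$$RJ_\lambda=\sum_{w,\alpha,n}\operatorname{sgn}(w)\operatorname{mult}(\alpha)\Big(\langle m(w\cdot\lambda;\alpha,n)\rangle-\mathbf 1_{\alpha\text{ real}}\langle nd_\alpha\rangle\Big)e^{w\cdot\lambda-n\alpha},\tag{2}$$
*summed over $w\in W$, $\alpha\in\Delta^+$ and $n\ge1$ with $m(w\cdot\lambda;\alpha,n)>0$. This inequality is automatic when $w\cdot\lambda-n\alpha+\rho\in P^+$.*

*Proof.* Formally replace $R\chi(\lambda-n\alpha)$ by $\sum_w\operatorname{sgn}(w)e^{w\cdot\lambda-nw\alpha}$, and rename $w\alpha$ as $\alpha$. We obtain the terms
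$$\operatorname{sgn}(w)\operatorname{mult}(\alpha)\langle m(w\cdot\lambda;\alpha,n)\rangle e^{w\cdot\lambda-n\alpha},\qquad m(w\cdot\lambda;\alpha,n)>0 .$$
Here $\alpha$ runs over the positive imaginary roots and over all real roots. Indeed, for real $\alpha$ the inequality already forces $\alpha\in w\Delta^+$.

For real $\alpha<0$, replace $(w,\alpha,n)$ by $(s_\alpha w,-\alpha,n')$, where $n'=m(w\cdot\lambda;\alpha,n)/d_\alpha$. This is a bijection onto the admissible triples with a positive real root. It preserves the exponent and reverses $\operatorname{sgn}(w)$. This gives the right side of (2), in which each weight occurs finitely often and is $<\lambda$.

In particular, each orbit $W\cdot(\lambda-n\alpha)$ in the definition of $J_\lambda$ has a maximal element $\mu$. Then $\mu+\rho\in P^+$, so $\mu$ is dominant or is fixed by the dot action of a simple reflection. This justifies the formal replacement. It also shows that $J_\lambda$ is a locally finite combination of irreducible characters, so it is $W$-invariant.

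Finally, let $\mu=w\cdot\lambda-n\alpha$ with $\alpha\in\Delta^+$ and $\mu+\rho\in P^+$. If $\alpha$ is real, then $m(w\cdot\lambda;\alpha,n)=(\mu+\rho,\alpha)+nd_\alpha>0$. If $\alpha$ is imaginary, then $m(w\cdot\lambda;\alpha,n)\ge(\lambda+\rho,w^{-1}\alpha)>0$. ∎

## 3. A vanishing theorem

In this section $k$ is any field that is an $\mathcal A$-algebra. All algebras and modules are obtained from the divided power forms by base change to $k$. Modules are $P$-graded, and "$U$-module" means a unital module over Lusztig's modified form. Let $k_\nu$ be the one-dimensional $U^-$-module of weight $\nu$.

**Theorem 2.** *Let $\lambda\in P^+$, $\mu<\lambda$ and $\mu+\rho\in P^+$. Then $\operatorname{Tor}^{U^-}_j(k,V(\lambda))_\mu=0$ for all $j$.*

Let $U_i$ and $U_i^\pm$ be the rank one subalgebras. A module is *$i$-integrable* if each vector is killed by $e_i^{(n)}$ and $f_i^{(n)}$ for $n\gg0$. It is *integrable* if this holds for all $i$.

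We use the coproduct $e_i\mapsto e_i\otimes1+K_i\otimes e_i$ and $f_i\mapsto f_i\otimes K_i^{-1}+1\otimes f_i$. Twisting by the Chevalley involution $\omega$ satisfies $(X\otimes Y)^\omega\cong Y^\omega\otimes X^\omega$. Put
$$H_j^\pm(X)=\operatorname{Tor}_j^{U^\pm}(k,X)_0,\qquad Z(a,b)=V(a)^\omega\otimes V(b)\quad(a,b\in P^+).$$

We use four known facts.

**(F1)** The map $U^-\to V(b)$ is bijective in all degrees of height at most $\min_i b(h_i)$. The algebra $U^-$ is a free right $U_i^-$-module. [Lu, §§14.3–14.4]

**(F2)** For $x\in U^-$ there is $c$ such that $f_i^{(n)}x\in\sum_{m\ge n-c}U^-f_i^{(m)}$ for all $n$. This follows from the higher Serre relations [Lu, §7.1].

**(F3)** The module $Z(a,b)$ is generated by $u_a\otimes u_b$, of weight $b-a$. Its defining relations say that this vector is killed by $e_i^{(n)}$ for $n>a(h_i)$ and by $f_i^{(n)}$ for $n>b(h_i)$. [Lu, §§23.3, 31.2]

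**(F4)** Identify the canonical basis of $V(a)$ with its crystal. It is the union of a chain of finite sets $\{u_a\}=B_0\subseteq B_1\subseteq\cdots$, each spanning a $U^+$-submodule. For $n\ge1$ there is an index $i_n$ such that $B_n$ is a union of $i_n$-strings, each of which meets $B_{n-1}$ in the whole string or only in its top element. Furthermore, for any $i$ and $m$, the $i$-strings with more than $m+1$ elements span a $U_i$-submodule. Modulo this submodule, a string $b_0,\dots,b_m$ with top $b_0$ satisfies $e_i^{(t)}b_m=b_{m-t}$, read as $0$ for $t>m$. [Ks, §§3.1–3.3]

In (F4) one takes the Demazure crystals $B_n=\bigcup_t\tilde f_{i_n}^{\,t}B_{n-1}\setminus\{0\}$, for a sequence $(i_n)$ in which every index occurs infinitely often.

Call a $U_i^-$-module $Y$ *$i$-null* if $\operatorname{Tor}_*^{U_i^-}(k,Y\otimes E)_0=0$ for every $i$-integrable $U_i$-module $E$. This property is closed under extensions, and under $Y\mapsto Y\otimes E$ for such $E$.

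**Step 1. If $\nu(h_i)=1$, then $k_\nu$ is $i$-null.**

We must show that $\operatorname{Tor}^{U_i^-}_*(k,E)_{-\nu}=0$. The module $E$ is a union of finite-dimensional submodules. A simple finite-dimensional module is a quotient of a rank one Weyl module $V_i(\eta)$, and the kernel has composition factors with smaller value of $\eta(h_i)$. By induction we may therefore assume $E=V_i(\eta)$, with $m=\eta(h_i)\ge0$.

The weight $-\nu$ can occur only if $-\nu=\eta-t\alpha_i$ for an integer $t$. Then $t=(m+1)/2$, so $1\le t\le m$. In depths at most $m$, the module $V_i(\eta)$ agrees with the free $U_i^-$-module of rank one. Hence its Tor vanishes in depth $t$.

**Step 2. If a $U^-$-module $Y$ is $i$-null and $Z$ is an integrable $U$-module, then $H^-_*(Y\otimes Z)=0$.**

Let $\mathsf P_i$ be the parabolic subalgebra generated by $U^-$ and $U_i$. By the triangular decomposition, inducing a $U_i$-module $E$ to $\mathsf P_i$ gives $U^-\otimes_{U_i^-}E$. If $E$ is $i$-integrable, so is the induced module. This follows from (F2) and the commutation relations for $e_i^{(n)}$.

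Every $i$-integrable $\mathsf P_i$-module is a quotient of the module induced from its restriction to $U_i$. So $Z$ has a left resolution by modules $U^-\otimes_{U_i^-}E$ with $E$ $i$-integrable. The tensor identity and the freeness in (F1) give
$$H_*^-\big(Y\otimes(U^-\otimes_{U_i^-}E)\big)=H_*^-\big(U^-\otimes_{U_i^-}(Y\otimes E)\big)=\operatorname{Tor}_*^{U_i^-}(k,Y\otimes E)_0=0 .$$
Dimension shifting proves the claim.

**Step 3. For $a,b\in P^+$,**
$$H_j^-(Z(a,b))\cong\operatorname{Tor}_j^{U^-}(k,V(b))_a,\qquad H_j^+(Z(a,b))\cong\operatorname{Tor}_j^{U^-}(k,V(a))_b.\tag{3}$$

By (F4), $V(a)^\omega$ is the union of $U^-$-submodules $k_{-a}=Y_0\subseteq Y_1\subseteq\cdots$. Put $i=i_n$, and filter the $U_i^-$-module $Y_n/Y_{n-1}$ by string length. The factors are direct sums of cyclic modules with basis $f_i^{(t)}y$ for $0\le t<m$, where $y$ has a weight $\eta$ with $\eta(h_i)=m\geq1$.

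Such a cyclic module is $k_{\Lambda_i}\otimes V_i(\eta-\Lambda_i)$, which is $i$-null by Step 1. By Step 2, each inclusion $Y_{n-1}\otimes V(b)\subseteq Y_n\otimes V(b)$ induces an isomorphism on $H^-_*$. Passing to the union gives the first isomorphism in (3). The second follows because $Z(a,b)^\omega\cong Z(b,a)$.

**Step 4. For every integrable $U$-module $Z$, we have $H_j^-(Z)\cong H_j^+(Z)$.**

Let $Z_U$ be the weight zero part of the quotient of $Z$ by the images of all $e_i^{(n)}$ and $f_i^{(n)}$ with $n>0$. There are natural surjections $H_0^\pm(Z)\to Z_U$.

Fix $\zeta\in P$, and let $b=a+\zeta$ with all $a(h_i)$ sufficiently large. By (3) and (F1), both groups $H_j^\pm(Z(a,b))$ vanish unless $j=0$ and $\zeta=0$, in which case both equal $k$. When $\zeta=0$, the trivial module is a quotient of $Z(a,b)$ by (F3). So these modules satisfy
$$H^\pm_j(Z(a,b))=0\quad(j>0),\qquad H_0^\pm(Z(a,b))\xrightarrow{\ \sim\ }Z(a,b)_U.$$

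By (F3), each weight vector of an integrable module lies in the image of such a $Z(a,b)$. Hence $Z$ has a left resolution $Z_\bullet$ by direct sums of them. Both $H_j^+(Z)$ and $H_j^-(Z)$ are then the $j$-th homology of the complex $(Z_\bullet)_U$.

*Proof of Theorem 2.* Suppose $\mu(h_i)=-1$ for some $i$. The group in question is $H_j^-(k_{-\mu}\otimes V(\lambda))$, which vanishes by Steps 1 and 2.

Otherwise $\mu\in P^+$, and Steps 3 and 4 give
$$\operatorname{Tor}_j^{U^-}(k,V(\lambda))_\mu\cong\operatorname{Tor}_j^{U^-}(k,V(\mu))_\lambda .$$
The right side is zero because $\lambda\not\le\mu$. ∎

## 4. Determinants of bar complexes

### 4.1 Determinants of exact complexes

Let $C$ be a bounded exact complex of finite-dimensional vector spaces with chosen bases. Choose families $b_j\subset C_j$ that map to bases of the boundaries in $C_{j-1}$. Put
$$t(C)=\prod_j\det(\partial b_{j+1},b_j)^{(-1)^j},$$
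where each determinant is taken in the chosen basis of $C_j$. Up to sign this does not depend on the $b_j$, and we ignore signs. The following properties are standard [GKZ, Appendix A].

* **(T1)** An isomorphism $\phi:C\to C'$ gives $t(C')/t(C)=\prod_j(\det\phi_j)^{(-1)^j}$.
* **(T2)** The number $t$ is multiplicative in short exact sequences of exact complexes with compatible bases.
* **(T3)** Suppose $C$ and its bases are defined over a local domain, and $C$ is exact over the residue field. Then $t(C)$ is a unit, and it reduces to the $t$ of the reduced complex.

### 4.2 An invariant of characters

Let $F\supseteq K$ be a field and let $z\in(F^\times)^I$. For $\gamma=\sum\gamma_i\alpha_i$, put $z^\gamma=\prod z_i^{\gamma_i}$.

We consider modules $M=\bigoplus_{\gamma\in Q^+}M_\gamma$ over the $F$-algebra generated by $e_i,f_i,K_i^{\pm1}$, with each $M_\gamma$ finite-dimensional. The operator $f_i$ raises the degree by $\alpha_i$, and $e_i$ lowers it by $\alpha_i$. The element $K_i$ acts on $M_\gamma$ by $z_iv^{-(\alpha_i,\gamma)}$.

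Let $M(\gamma)$ be the Verma module generated in degree $\gamma$, and let $L(\gamma)$ be its graded simple quotient. Let $M^\vee$ be the graded dual, formed using the anti-automorphism $e_i\leftrightarrow f_i$, $K_i\mapsto K_i$. Then $L(\gamma)^\vee\cong L(\gamma)$.

Put $c(\gamma)=z^{2\gamma}v^{2(\rho,\gamma)-(\gamma,\gamma)}$. The quantum Casimir operator $\Omega$ fixes singular vectors and satisfies $\Omega f_i=f_iK_i\Omega K_i$ [Lu, §6.1]. It therefore acts on $M(\gamma)_{\gamma'}$ by $c(\gamma')/c(\gamma)$. Consequently,
$$L(\gamma')\text{ is a subquotient of }M(\gamma)\ \Longrightarrow\ c(\gamma')=c(\gamma).\tag{4}$$

Fix $\beta\in Q^+\setminus\{0\}$. Let $C(M,\beta)$ be the degree $\beta$ part of the normalized bar complex:
$$C_j(M,\beta)=\bigoplus_{\substack{\gamma_1+\dots+\gamma_j+\gamma=\beta\\ \gamma_1,\dots,\gamma_j>0}}U^-_{\gamma_1}\otimes\cdots\otimes U^-_{\gamma_j}\otimes M_\gamma .$$
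It is bounded and finite-dimensional, and it computes $\operatorname{Tor}^{U^-}_*(F,M)$ in degree $\beta$.

We give $U^-$ its canonical basis. When $C(M,\beta)$ is exact and $M$ has a chosen homogeneous basis, write $t_\beta(M)=t(C(M,\beta))$. Since $\sum_j(1-\operatorname{ch}U^-)^j=R$, property (T1) shows that an isomorphism $\phi:M\to M'$ gives
$$t_\beta(M')/t_\beta(M)=\prod_{\gamma\le\beta}(\det\phi_\gamma)^{R_{\beta-\gamma}}.\tag{5}$$

Every $M$ has a finite filtration in which each factor is either some $L(\gamma)$ with $\gamma\le\beta$, or is zero in all degrees $\le\beta$ [Kac, §9.6]. The multiplicities of these $L(\gamma)$ depend linearly on $\operatorname{ch}M$. Call $M$ *$\beta$-regular* if each $L(\gamma)$ that occurs, with $\gamma\le\beta$, has $c(\gamma)\ne c(\beta)$.

**Lemma 3.** *If $M$ is $\beta$-regular, then $C(M,\beta)$ and $C(M^\vee,\beta)$ are exact. The product*
$$s_\beta(M)=t_\beta(M)\,t_\beta(M^\vee),$$
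*computed in dual bases, does not depend on the basis. It satisfies*
$$s_\beta(M)=\prod_{\gamma\le\beta}s_\beta(L(\gamma))^{[M:L(\gamma)]}.$$

*Proof.* For exactness it suffices to treat $L(\gamma)$ with $\gamma\le\beta$ and $c(\gamma)\ne c(\beta)$. We use descending induction on $\gamma$. The complex $C(M(\gamma),\beta)$ is exact, because $M(\gamma)$ is free over $U^-$ and $\gamma\neq\beta$. By (4), the inductive hypothesis applies to the factors of the kernel of $M(\gamma)\to L(\gamma)$. Hence $C(L(\gamma),\beta)$ is exact.

By (5), a change of basis multiplies $t_\beta(M)$ and $t_\beta(M^\vee)$ by inverse factors. The product formula now follows from (T2). ∎

### 4.3 Verma modules

**Proposition 4.** *For each $\beta>0$ there is $g_\beta\in\Gamma$ with the following property. Let $M$ be the Verma module over $K$ of highest weight $\nu\in P$, generated in degree $0$. If $2(\nu+\rho,\beta)\ne(\beta,\beta)$, then*
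$$\lg s_\beta(M)=g_\beta+\sum_{n\alpha=\beta}\operatorname{mult}(\alpha)\,\langle m(\nu;\alpha,n)\rangle .$$

*Proof.* Let the $z_i$ be indeterminates, and put $B=K[z_i^{\pm1}:i\in I]$. Let $M_z=B\otimes_K U^-$ be the universal Verma module, with the canonical basis.

Apply (4), Lemma 3 and (T3) at each prime of $B$ not containing $1-c(\beta)$. This shows that $s_\beta(M_z)$ is a unit of $B[(1-c(\beta))^{-1}]$. It also shows that $s_\beta(M_z)$ specializes to $s_\beta(M)$ at $z_i=v^{(\nu,\alpha_i)}$.

The complex $C(M_z,\beta)$ is defined over $\mathcal A$ and is exact over every residue field of $\mathcal A$. So $t_\beta(M_z)\in\mathcal A^\times$. Over the fraction field of $B$, the Shapovalov map $S:M_z\to M_z^\vee$ is an isomorphism, by (4). Thus (5) gives
$$s_\beta(M_z)\in\mathcal A^\times\prod_\gamma(\det S_\gamma)^{R_{\beta-\gamma}}.\tag{6}$$

*Removing Lusztig's form.* On $M_z$ we have
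$$e_i=\frac{z_i\partial_i^--z_i^{-1}\partial_i^+}{v^{d_i}-v^{-d_i}},\qquad
\partial_i^\pm(f_{j_1}\cdots f_{j_n})=\sum_{l:\,j_l=i}v^{\pm(\alpha_i,\alpha_{j_{l+1}}+\dots+\alpha_{j_n})}f_{j_1}\cdots\widehat{f_{j_l}}\cdots f_{j_n}.$$
After rescaling each graded piece, Lusztig's nondegenerate form on $U^-$ [Lu, §1.2] satisfies
$$(yf_i,x)=(y,\partial_i^+x),\qquad (f_iy,x)=v^{(\alpha_i,|y|)}(y,\partial^-_ix),$$
where $|y|\in Q^+$ is the degree of $y$.

Write the Shapovalov form in degree $\gamma$ as $\prod_i(v^{d_i}-v^{-d_i})^{-\gamma_i}(Ty,x)$, with $T$ a degree-preserving $B$-linear map. Then
$$T(1)=1,\qquad T(f_iy)=z_iv^{-(\alpha_i,|y|)}f_iT(y)-z_i^{-1}T(y)f_i .$$
Also $\det S_\gamma\in K^\times\det T_\gamma$.

*Specializing $T$.* The recursion shows that $T$ is regular at $v=1$. Its specialization is the map $y\mapsto y*1$ on $U(\mathfrak n^-)$, where $\mathfrak n^-$ acts by
$$x*u=z^\alpha xu-z^{-\alpha}ux\qquad(x\in\mathfrak g_{-\alpha}).$$
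This is a Lie algebra action, since it is the sum of two commuting actions.

The specialized map multiplies a PBW monomial with roots $\beta_1,\dots,\beta_l$ by $\prod_j(z^{\beta_j}-z^{-\beta_j})$, modulo shorter monomials. A fixed basis vector of $\mathfrak g_{-\alpha}$ occurs a total of $\sum_{n\ge1}\dim U^-_{\gamma-n\alpha}$ times in the PBW monomials of degree $\gamma$. Since $R\operatorname{ch}U^-=1$, we obtain
$$\prod_\gamma(\det T_\gamma)^{R_{\beta-\gamma}}\Big|_{v=1}=\prod_{n\alpha=\beta}(z^\alpha-z^{-\alpha})^{\operatorname{mult}\alpha}.\tag{7}$$

*Conclusion.* Write $\beta=d\beta_0$ with $\beta_0$ primitive in the root lattice. Put $y=z^{\beta_0}v^{(\rho,\beta_0)-d(\beta_0,\beta_0)/2}$, so that $c(\beta)=y^{2d}$. Consider
$$\Psi=\prod_\gamma(\det T_\gamma)^{R_{\beta-\gamma}}\Big/\prod_{l\mid d}(y^l-y^{-l})^{\operatorname{mult}(l\beta_0)}.$$
By (6), $\Psi$ is a unit of $B[(1-y^{2d})^{-1}]$.

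Since $\beta_0$ is primitive, the cyclotomic polynomials $\Phi_l(y)$ are irreducible in $B$. Hence $\Psi=gz^\eta\prod_{l\mid2d}\Phi_l(y)^{m_l}$, with $g\in K^\times$, $z^\eta$ a monomial, and $m_l\in\mathbb Z$. By (7), $\Psi$ specializes to $1$ at $v=1$. This forces $\eta=0$ and $m_l=0$ for all $l$.

Thus $s_\beta(M_z)$ is an element of $K^\times$ times $\prod_{l\mid d}(y^l-y^{-l})^{\operatorname{mult}(l\beta_0)}$. At $z_i=v^{(\nu,\alpha_i)}$, the element $y^l$ becomes $v^{m(\nu;\,l\beta_0,\,d/l)}$. ∎

## 5. Proofs of Theorem A and its corollaries

Let $\lambda\in P^+$, and let $\mu=\lambda-\beta$ with $\beta>0$ and $\mu+\rho\in P^+$. Apply §4.2 with $F=K$ and $z_i=v^{(\lambda,\alpha_i)}$. Then $c(\lambda-w\cdot\lambda)=1$ for all $w$. On the other hand $c(\beta)\ne1$, because
$$2(\lambda+\rho,\beta)-(\beta,\beta)=(\lambda+\mu+2\rho,\beta)>0 .$$
So $V(\lambda)$ and the Verma modules of highest weights $w\cdot\lambda$ are all $\beta$-regular.

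**Two evaluations of $s_\beta(V(\lambda))$.** In the canonical basis, Theorem 2 and (T3) give $t_\beta(V(\lambda))\in\mathcal A^\times$. Apply (5) to the Shapovalov isomorphism $V(\lambda)\to V(\lambda)^\vee$. This gives
$$\lg s_\beta(V(\lambda))=[e^\mu]\,R\mathcal D_\lambda .$$

Lemma 3, the Weyl–Kac formula and Proposition 4 give
$$\lg s_\beta(V(\lambda))=\sum_{w:\ w\cdot\lambda>\mu}\operatorname{sgn}(w)\Big(g_{w\cdot\lambda-\mu}+\sum_{n\alpha=w\cdot\lambda-\mu}\operatorname{mult}(\alpha)\langle m(w\cdot\lambda;\alpha,n)\rangle\Big).$$

Define
$$X_\lambda=R\big(\mathcal D_\lambda-J_\lambda+\chi(\lambda)J_0\big),\qquad
E=J_0+\sum_{\beta>0}g_\beta e^{-\beta}+\sum_{\substack{\alpha\in\Delta^+\text{ real}\\ n\ge1}}\langle nd_\alpha\rangle e^{-n\alpha}.$$
The series $E$ does not depend on $\lambda$ and has no constant term. Comparing the two evaluations with Lemma 1 gives
$$[e^\mu]X_\lambda=[e^\mu]\big(R\chi(\lambda)E\big)\qquad\text{whenever }\mu<\lambda\text{ and }\mu+\rho\in P^+.\tag{8}$$

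**Symmetry.** Lusztig's braid operators [Lu, §5.2] act invertibly on $V(\lambda)_{\mathcal A}$ and on its dual lattice, and they commute with the Shapovalov map. So $\mathcal D_\lambda$ is $W$-invariant, as also noted in [Ts, §4]. Together with Lemma 1, this gives
$$[e^{s_i\cdot\mu}]X_\lambda=-[e^\mu]X_\lambda\qquad\text{for all }\mu\in P,\ i\in I.\tag{9}$$

**The series $E$ is zero.** Suppose not, and choose $\beta$ of minimal height with $[e^{-\beta}]E\ne0$. Put
$$\lambda=\sum_i\max\big(\beta(h_i)-1,\,0\big)\Lambda_i,\qquad\mu=\lambda-\beta .$$
Then $\mu+\rho\in P^+$. By (8) and minimality, $[e^\mu]X_\lambda=[e^{-\beta}]E\ne0$.

If $\beta(h_i)\ge1$ for some $i$, then $s_i\cdot\mu=\mu$. This contradicts (9), since $\Gamma$ is torsion-free. Otherwise $\lambda=0$. But $\mathcal D_0=0$ and $\chi(0)=1$, so $X_0=0$, which is again a contradiction.

**End of the proof of Theorem A.** Let $\lambda\in P^+$ be arbitrary. The series $X_\lambda$ is supported on weights $<\lambda$. If it is nonzero, choose $\mu$ maximal in its support. By (9), $\mu+\rho\in P^+$. This contradicts (8), since $E=0$. Hence $\mathcal D_\lambda=J_\lambda-\chi(\lambda)J_0$.

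The Laurent polynomial $D_\lambda(\mu)$ is invariant under $v\mapsto v^{-1}$, because the canonical basis is bar-invariant. It is positive at $v=1$ by [Kac, Theorem 11.7]. Comparing orders of vanishing at $v=1$ gives $\sum_mc_m=0$. Thus $D_\lambda(\mu)$ and $\prod_m[m]^{c_m}$ differ by a unit of $\mathcal A$. This unit is bar-invariant and positive at $v=1$, so it equals $1$. ∎

*Proof of Corollary B.* By definition, $V^j$ is the image in $V(\lambda)_k$ of the vectors of $V(\lambda)_O$ whose pairings with $V(\lambda)_O$ all have valuation at least $j$. The Smith normal form shows that $\sum_{j\ge1}\dim V^j_\mu$ is the valuation of $D_\lambda(\mu)$. The radical $V^1$ of the specialized form is the maximal proper submodule. Now apply Theorem A. ∎

*Proof of Corollary C.* Kang and Kashiwara [KaK, §6] identify the Grothendieck group of graded projective modules over $\bigoplus_\beta R^\lambda(\beta)$ with $V(\lambda)_{\mathcal A}$. They identify that of finite-dimensional graded modules with the dual lattice. The actions of $e_i$ and $f_i$ on both groups come from the same exact functors, so the Cartan map commutes with them. The Cartan map is an isomorphism for $\beta=0$. It is therefore a unit multiple of the Shapovalov map. ∎

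**Example.** Take rank two with $a_{12}=a_{21}=-a\le-2$, and let $l_i=\lambda(h_i)\ge1$. By (2),
$$[e^{\lambda-\alpha_1-\alpha_2}]J_\lambda=\langle l_1\rangle+\langle l_2\rangle-2\langle1\rangle+\langle l_1+l_2+a\rangle,$$
while $[e^{-\alpha_1-\alpha_2}]J_0=2\langle1\rangle-\langle a\rangle$ and $[e^{-\alpha_i}]J_0=0$. Theorem A gives
$$D_\lambda(\lambda-\alpha_1-\alpha_2)=[l_1][l_2][a][l_1+l_2+a].$$
A direct computation in the basis $f_1f_2u_\lambda,\ f_2f_1u_\lambda$ gives $[l_1][l_2]\big([l_1+a][l_2+a]-[l_1][l_2]\big)$, which is the same polynomial.

## 6. Affine types

We use the descriptions of affine roots, Weyl groups and level one weights in [Kac, Chapters 6, 8, 12]. Put
$$q=e^{-\delta},\qquad\theta(t,u)=\sum_{s,j\ge1}\langle us\rangle q^{tsj}.$$
Let $\lambda\in\{0,\Lambda\}$. The dominant weights congruent to $\lambda$ modulo the root lattice form the set $\lambda+\mathbb Z\delta$. So $J_\lambda/\chi(\lambda)$ is a power series in $q$, and we compute it.

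### 6.1 Reduction to a finite count

We postpone $A_{2n}^{(2)}$ to §6.4, and we allow $A_{\ell-1}^{(1)}$ with $r=1$. The underlying finite root system has root lattice $\bar Q$, Weyl vector $\bar\rho$ and Coxeter number $h$. For $d\in\{1,r\}$, let $n_d$ be the number of its simple roots with $d_\alpha=d$. Put $\kappa=(\lambda+\rho,\delta)$. This equals $h$ for $\lambda=0$ and $h+1$ for $\lambda=\Lambda$.

The real roots are $\bar\alpha+jd_{\bar\alpha}\delta$, with $\bar\alpha$ a finite root and $j\in\mathbb Z$. The imaginary roots have $\operatorname{mult}(s\delta)=\sum_{d\mid s}n_d$. The group $W$ acts on finite parts as $\bar W\ltimes\kappa\bar Q$.

Put $\varepsilon(x)=0$ if $x(\bar\alpha^\vee)\in\kappa\mathbb Z$ for some $\bar\alpha$. Otherwise put
$$\varepsilon(x)=(-1)^{\sum_{\bar\alpha>0}\lfloor x(\bar\alpha^\vee)/\kappa\rfloor},$$
the sign of the alcove containing $x$. Define
$$c_d(a,b)=\sum_{\substack{\bar\alpha:\ d_{\bar\alpha}=d\\ \bar\rho(\bar\alpha^\vee)\equiv a+b\ (\mathrm{mod}\ \kappa)}}\varepsilon(\bar\rho-a\bar\alpha).$$

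Index the real root terms of $J_\lambda$ by $\bar\alpha$, $a=n$ and $b=(\lambda+\rho)(\alpha^\vee)-n$. Comparing norms gives $\chi(\lambda-a\alpha)=\varepsilon(\bar\rho-a\bar\alpha)\,q^{d_\alpha ab/\kappa}\chi(\lambda)$. Hence
$$J_\lambda/\chi(\lambda)=\sum_d\Big(n_d\,\theta(d,d\kappa)+\sum_{a,b\ge1}c_d(a,b)\langle db\rangle q^{dab/\kappa}\Big).\tag{10}$$

The function $c_d$ is $\kappa$-periodic in each variable, and
$$c_d(b,a)=-c_d(a,b),\qquad c_d(-a,-b)=c_d(a,b),\qquad c_d(a,b)=0\ \text{ unless }\kappa\mid dab.\tag{11}$$
These follow respectively from reflecting in $\bar\alpha$, from replacing $\bar\alpha$ by $-\bar\alpha$, and from the integrality of the exponent of $q$.

Let $\{t,u\}$ denote the function $\mathbf 1_{t\mid a}\mathbf 1_{u\mid b}-\mathbf 1_{u\mid a}\mathbf 1_{t\mid b}$ of $(a,b)$. A summand $\{t,u\}$ of $c_d$ contributes
$$\theta(dtu/\kappa,\,du)-\theta(dtu/\kappa,\,dt)\tag{12}$$
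to (10).

*Proof of (1).* In type $A^{(1)}_{\ell-1}$ with $\kappa=\ell$, the coordinates of $\bar\rho$ represent each residue once, up to a common shift. So $\bar\rho-a\bar\alpha$ is regular only if $a\equiv0$ or $b\equiv0$. Each nonzero residue equals $\bar\rho(\bar\alpha^\vee)$ for exactly $\ell$ roots. Thus $c_1=\ell\{\ell,1\}$, and (10) gives $J_0=\ell\theta(1,1)-\theta(1,\ell)$. ∎

### 6.2 The counts

**Lemma 5.** *In the twisted types other than $A_{2n}^{(2)}$, we have $c_d=n_d\{\kappa,1\}$ when $\kappa=h+1$. When $\kappa=h$, we have $c_d=n_d\{h,1\}+c_d'$, where:*

| type | finite type | $c_1'$ | $c_r'$ |
|---|---|---|---|
| $A_{2n-1}^{(2)}$ | $C_n$ | $\{2n,1\}-2\{2n,2\}+\{n,2\}$ | $\{2n,1\}-\{n,1\}$ |
| $D_{n+1}^{(2)}$ | $B_n$ | $\{2n,1\}-2\{2n,2\}$ | $\{2n,1\}-\{n,1\}+\{n,2\}$ |
| $D_4^{(3)}$ | $G_2$ | $\{6,1\}-3\{6,3\}-\{3,2\}$ | $\{6,1\}-\{2,1\}-\{3,2\}$ |
| $E_6^{(2)}$ | $F_4$ | $\{12,1\}+\{6,2\}-\{4,3\}-2\{12,2\}-2\{6,4\}$ | $\{12,1\}-\{6,1\}+\{6,2\}-\{3,2\}-\{4,3\}$ |

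*Proof.* All congruences are modulo $\kappa$. Note that $c_d(0,b)$ is the number of roots with $d_{\bar\alpha}=d$ and $\bar\rho(\bar\alpha^\vee)\equiv b$. Let $u_1,u_2,\dots$ be the standard coordinate vectors.

*Types $B_n$ and $C_n$.* Here $h=2n$. We have $\bar\rho=(n,\dots,1)$ for $C_n$ and $\bar\rho=(n-\frac12,\dots,\frac12)$ for $B_n$. Let $\Sigma$ be the set of these coordinates and their negatives.

The function $\varepsilon$ is alternating in the coordinates and odd in each of them. Adding $\kappa$ to one coordinate multiplies it by $\eta$, where $\eta=-1$ for $C_n$ and $\eta=1$ for $B_n$. The point $\bar\rho-a\bar\alpha$ is regular exactly when its coordinates agree with those of $\bar\rho$ up to order, sign and congruence.

First consider roots involving one coordinate. They correspond to elements $x\in\Sigma$.

* For $B_n$, we have $a+b\equiv2x$, and $x$ moves to $x-a$. Regularity means $a\equiv0$ or $b\equiv0$.
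* For $C_n$, we have $a+b\equiv x$, and $x$ moves to $x-2a$. Regularity means $2a\equiv0$ or $2b\equiv0$.

Roots involving two coordinates correspond to pairs $(x,y)\in\Sigma^2$ with $x\ne\pm y$, modulo $(x,y)\sim(-y,-x)$. Here $a+b\equiv x-y$, and $(x,y)$ moves to $(x-a,y+a)$.

Suppose $a,b\not\equiv0$. Regularity then requires $\kappa$ to be even, with $a\equiv x+y\equiv\kappa/2$ or $b\equiv x+y\equiv\kappa/2$. In the first case $\varepsilon=-\eta$ and $b\equiv2x$. There is exactly one such root for each $b\not\equiv0,\kappa/2$ that has the parity of the elements of $2\Sigma$. The second case follows from (11).

For $\kappa=2n+1$, only the terms with $a\equiv0$ or $b\equiv0$ remain. Each nonzero residue is attained by one root of the first kind and by $n-1$ roots of the second kind. This gives $c_d=n_d\{\kappa,1\}$.

For $\kappa=2n$, the same count gives the values below. The left column is for $b\not\equiv0$, and the right column is for $b\not\equiv0,n$.
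$$\begin{array}{lll}
C_n:& c_1(0,b)=n-\mathbf 1_{b\text{ even}}-\mathbf 1_{b\equiv n},& c_1(n,b)=\mathbf 1_{b\text{ even}},\\
& c_2(0,b)=1+\mathbf 1_{b\equiv n},& c_2(n,b)=-1,\\[2pt]
B_n:& c_1(0,b)=2\cdot\mathbf 1_{b\text{ odd}},& c_1(n,b)=0,\\
& c_2(0,b)=n-\mathbf 1_{b\text{ odd}},& c_2(n,b)=-\mathbf 1_{b\text{ odd}}.
\end{array}$$
All other values either vanish or follow from (11). These are the functions in the table.

*Types $G_2$ and $F_4$.* The values $\bar\rho(\bar\alpha^\vee)$ on positive roots are:

| | short roots | long roots |
|---|---|---|
| $G_2$ | 1, 4, 5 | 1, 2, 3 |
| $F_4$ | 1, 1, 2, 3, 4, 5, 5, 6, 7, 9, 10, 11 | 1, 1, 2, 2, 3, 3, 4, 4, 5, 6, 7, 8 |

These lists give $c_d(0,b)$. Since $h+1$ is the prime $7$ or $13$, they settle the case $\kappa=h+1$ by (11).

For $\kappa=h$, property (11) leaves only the rows $c_1(3,\cdot)$ and $c_3(2,\cdot)$ for $G_2$, and the rows $c_d(3,\cdot)$ and $c_d(6,\cdot)$ for $F_4$. We substitute each root into the formula for $\varepsilon$. The next table lists all nonzero terms of these rows with $b\not\equiv0$.

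For $G_2$, the short and long simple roots are $\alpha_s$ and $\alpha_l$. For $F_4$, the roots are $\pm u_i\pm u_j$, $\pm u_i$ and $\frac12(\pm1,\pm1,\pm1,\pm1)$, and $\bar\rho=\frac12(11,5,3,1)$.

| | $a$ | roots with $\varepsilon(\bar\rho-a\bar\alpha)=1$ | roots with $\varepsilon(\bar\rho-a\bar\alpha)=-1$ |
|---|---|---|---|
| $G_2$, short | 3 | none | $\pm\alpha_s$ |
| $G_2$, long | 2 | none | $\alpha_l,\ -3\alpha_s-2\alpha_l$ |
| $F_4$ | 3 | $-u_4,\ \frac12(-1,1,-1,-1)$ | $-u_1-u_3,\ u_3-u_4$ |
| $F_4$ | 6 | $\pm\frac12(1,-1,1,-1)$ | $\pm(u_1-u_4),\ \pm u_2\pm u_3$ |

So for $G_2$ the nonzero entries with $b\not\equiv0$ are $c_1(3,\pm2)=c_3(2,\pm1)=-1$. For $F_4$ they are
$$c_1(3,\pm4)=c_1(6,\pm2)=1,\qquad c_2(3,\pm2)=c_2(6,\pm1)=c_2(6,\pm2)=c_2(6,\pm5)=-1.$$
The functions in the statement satisfy (11) and have the same rows, including the row $a=0$. ∎

### 6.3 The resulting series

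By (10), (12) and Lemma 5,
$$J_\Lambda/\chi(\Lambda)=\sum_dn_d\,\theta(d,d).$$
The series $J_0$ equals this same sum plus the contributions of the $c_d'$. By Theorem A, $\mathcal D_\Lambda/\chi(\Lambda)$ is minus the sum of those contributions. Applying (12) gives:
$$\begin{array}{ll}
A^{(2)}_{2n-1}:&\theta(1,n)-\theta(1,1)+\theta(2,4n)-2\theta(2,2n)+\theta(2,2),\\
D^{(2)}_{n+1}:&\theta(1,2)-\theta(1,1)+\theta(2,4n)-\theta(2,2n)-\theta(2,4)+\theta(2,2),\\
D_4^{(3)}:&\theta(1,2)-\theta(1,1)+\theta(3,18)-\theta(3,9)-2\theta(3,6)+2\theta(3,3),\\
E_6^{(2)}:&\theta(1,3)-\theta(1,1)+\theta(2,24)-\theta(2,12)-\theta(2,8)-\theta(2,6)+\theta(2,4)+\theta(2,2).
\end{array}$$

### 6.4 Type $A_{2n}^{(2)}$

Put $p=2n+1$ and normalize $(u_i,u_j)=2\delta_{ij}$. The simple roots are $\delta/2-u_1$, the $u_i-u_{i+1}$, and $2u_n$. The weight $\Lambda$ is the fundamental weight of the first of these.

The finite part of $\lambda+\rho$ is $(n,\dots,1)$. We have $(\lambda+\rho,\delta)=2\kappa$, where $\kappa=p$ for $\lambda=0$ and $\kappa=p+1$ for $\lambda=\Lambda$. The group $W$ acts by signed permutations and translations by $\kappa\mathbb Z^n$. So the sign rule in the proof of Lemma 5 holds with $\eta=1$.

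The real roots are as follows, where $l\in\mathbb Z$ and $x,y\in\{\pm1,\dots,\pm n\}$ are the corresponding signed coordinates.

| root $\alpha$ | $d_\alpha$ | $a+b=(\lambda+\rho)(\alpha^\vee)$ |
|---|---|---|
| $\pm u_i+(l+\frac12)\delta$ | 1 | $2x+(2l+1)\kappa$ |
| $\pm u_i\pm u_j+l\delta$ | 2 | $x-y+l\kappa$ |
| $\pm2u_i+2l\delta$ | 4 | $x+l\kappa$ |

Let $c_d(a,b)$ be the sum of the signs over the real roots with $d_\alpha=d$ and this value of $a+b$. The regularity conditions are those found in Lemma 5 for the moves $x\mapsto x-a$, $(x,y)\mapsto(x-a,y+a)$ and $x\mapsto x-2a$.

When $\kappa=p$, the signed coordinates represent each nonzero residue once. When $\kappa=p+1$, they represent each residue other than $0$ and $\kappa/2$ once. Counting as before gives:

| | $c_1$ | $c_2$ | $c_4$ |
|---|---|---|---|
| $\kappa=p$ | $\{2\kappa,1\}+\{\kappa,2\}-2\{2\kappa,2\}$ | $(n-1)\{\kappa,1\}$ | $\{\kappa,1\}$ |
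| $\kappa=p+1$ | $\{\kappa,2\}$ | $(n-1)\{\kappa,1\}-\{\kappa/2,2\}$ | $\{\kappa/2,1\}$ |

Formula (12) now holds with $2\kappa$ in the denominators. The imaginary roots contribute $n\theta(1,2\kappa)$. Summing gives $J_\Lambda/\chi(\Lambda)=n\theta(1,2)$, and Theorem A gives
$$\mathcal D_\Lambda/\chi(\Lambda)=\theta(1,p)-\theta(1,1)+\theta(2,4p)-2\theta(2,2p)-\theta(2,4)+2\theta(2,2).$$

### 6.5 Proof of Theorem D

We have $\lg[m]=\langle m\rangle-\langle1\rangle$ and $\lg(v^m+v^{-m})=\langle2m\rangle-\langle m\rangle$. Also $v^2-1+v^{-2}=(v^3+v^{-3})/(v+v^{-1})$.

In each of the five formulas of §§6.3–6.4, the terms $\theta(1,\cdot)$ therefore sum to $\sum_{s,j}\lg\varphi(v^s)\,q^{sj}$. The terms $\theta(r,\cdot)$ sum to $\sum_{s,j}\lg\big((\psi/\varphi)(v^{rs})\big)\,q^{rsj}$. Hence
$$\mathcal D_\Lambda=\chi(\Lambda)\sum_{s\ge1}\lg(\pi_s)\,\frac{q^s}{1-q^s}.$$

By [Kac, Proposition 12.13],
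$$\sum_d\dim V(\Lambda)_{w\Lambda-d\delta}\,q^d=\prod_{t\geq1}(1-q^t)^{-\operatorname{mult}(t\delta)}.$$
This proves the formula of Theorem D in $\Gamma$. Both sides of that formula are bar-invariant and positive at $v=1$, so they are equal.

Finally, the identity $\sum_m\frac mf\binom{f+m-1}{m}x^m=x(1-x)^{-f-1}$ shows that $N_{d,s}$ is the exponent in [Ts, Conjecture 5.13]. ∎
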